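\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
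\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ux}{\underline{x}}
\newcommand{\otimesl}{\otimes^{\mathbf{L}}}

\title{The maximal \'etale locus over a singular base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zelich proved that the \'etale locus of a finite type morphism from a normal scheme $X$ to an excellent regular scheme $Y$ is affine over $X$. We extend this theorem to all excellent normal bases. Near a point where $Y$ has multiplicity $e$, the \'etale locus has cohomological dimension at most $e-1$ over $X$. More generally, the locus of local degree at most $n$ has cohomological dimension at most $n+e-2$. The bound holds in every characteristic, including ramified mixed characteristic, and it is attained for all $n$ and $e$. For regular bases we also remove the excellence hypothesis.
\end{abstract}
\maketitle

\section{Introduction}

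A morphism from a normal scheme to a regular one cannot ramify along a small subset. A strong form of this principle was conjectured in \cite[21.12.14]{EGA}. It was proved over a field by de Jong \cite[0ECD]{sp}, and in general by Zelich \cite[Chapter 3]{thesis}, \cite{zelich}.

\begin{theorem}[Zelich]\label{thm:zelich}
If $f\colon X\to Y$ is of finite type, $X$ is normal, and $Y$ is excellent and regular, then the inclusion of the \'etale locus of $f$ into $X$ is affine.
\end{theorem}

This implies the purity theorems of Zariski--Nagata, van der Waerden and Gabber \cite[0EA4]{sp} over such a base. It already fails for $\bA^2_{\mathbb C}\to\bA^2_{\mathbb C}/\pm1$. Our main result measures the failure for every excellent normal $Y$.

Let $f\colon X\to Y$ be locally of finite type, with $X$ and $Y$ normal and locally Noetherian. If $f$ is quasi-finite at $x$, then $\cO^{sh}_{Y,f(x)}\to\cO^{sh}_{X,x}$ is a finite map of domains. When this map is injective, the \emph{local degree} $\deg_x f$ is the degree of the extension of fraction fields. In all other cases we put $\deg_xf=\infty$. The sets
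\[V_n=\{x\in X:\deg_xf\le n\}\]
are open (Lemma~\ref{lem:degree}), $V_0$ is empty, and $V_1$ is the maximal \'etale locus.

\begin{theorem}[Cohomological dimension over a singular base]\label{thm:main}
Let $f\colon X\to Y$ be locally of finite type, with $X$ normal and $Y$ excellent and normal. Let $n\ge1$ and let $j\colon V_n\to X$ be the inclusion. Let $x\in X$, and let $e$ be the Hilbert--Samuel multiplicity of $\cO_{Y,f(x)}$. Then for every quasi-coherent sheaf $\cF$ on $V_n$,
\[(R^ij_*\cF)_x=0\qquad\text{for } i>n+e-2.\]
\end{theorem}

By Serre's criterion, Theorem~\ref{thm:zelich} is the case $n=e=1$. The bound is optimal for every pair $(n,e)$, in equal and in mixed characteristic (Example~\ref{ex:sharp}). For a regular base we prove a finer statement that needs no excellence.

\begin{theorem}[Regular bases]\label{thm:regular}
Let $f\colon X\to Y$ be locally of finite type, with $X$ normal and $Y$ any regular locally Noetherian scheme. Then $V_n\setminus V_{n-1}\to X$ is affine for every $n\ge1$. In particular $V_1\to X$ is affine.
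\end{theorem}

Here are three consequences of Theorem~\ref{thm:main}. We write $e(R)$ for the multiplicity of a local ring $R$.

\begin{corollary}\label{cor:main}
Let $f$ be as in Theorem~\ref{thm:main}, and let $R$ be an excellent normal local ring.
\begin{enumerate}
\item[(i)] If $x$ is a generic point of $X\setminus V_n$, then $\dim\cO_{X,x}\le n+e(\cO_{Y,f(x)})-1$.
\item[(ii)] If $\dim R>e(R)$, every finite \'etale cover of the punctured spectrum of $R$ extends to a finite \'etale cover of $\Spec R$.
\item[(iii)] If $V(J)\subset\Spec R$ has pure codimension one, then $H^i_J(R)=0$ for $i>e(R)$.
\end{enumerate}
\end{corollary}

The earlier results over singular bases that we know of concern the codimension of the ramification locus. Grothendieck, Faltings and Cutkosky bound it for finite maps in terms of the equations or the embedding codimension of $Y$, and K\"allstr\"om bounds it using modules of differentials; see \cite{cutkosky,kallstrom}. Codimension does not control cohomological dimension, even over a hypersurface (Remark~\ref{rem:hyp}). The loci $X\setminus V_n$ were studied by Gaffney and Lazarsfeld, and (i) for finite covers of smooth varieties goes back to their work \cite{GL}, \cite[\S6]{FL}. Part (ii) is a local analogue of their theorem that covers of projective space of small degree are simply connected.

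Let us describe the proof, which does not use Theorem~\ref{thm:zelich}. In Section~\ref{sec:conn} we deduce a connectedness theorem from the existence of big Cohen--Macaulay algebras. This gives Theorem~\ref{thm:regular} in Section~\ref{sec:regular}. It also settles equal characteristic, where a complete local domain $R$ with infinite residue field is finite of degree $e(R)$ over a regular ring.

In mixed characteristic a Noether normalization of this degree is not available, since $p$ need not belong to a minimal generating set of a minimal reduction. We only have a finite map from a hypersurface $\Lambda[[x_1,\dots,x_d]]/(g)$, with $\Lambda$ a Cohen ring. We factor $g$ in the Witt vectors of a large perfect ring $Q$. The factors define several untilts of $Q$, which replace the sheets of the missing projection. The key input, proved in Section~\ref{sec:tilt}, is that these untilts have the same primes and real valuations, with no continuity condition. This lets us build an affine stratification on one of them in Section~\ref{sec:general}. Tilting was proposed as a route to Theorem~\ref{thm:zelich} in \cite[Chapter 3]{thesis}, where one obstacle is that $p$-completion loses a cohomological degree. Working with all valuations avoids that loss.

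\subsubsection*{Notation and conventions}
Complexes are indexed cohomologically, and $K(R)$ is the fraction field of a domain $R$. For a finitely generated ideal $J$, we compute $R\Gamma_J$ and $H^i_J$ with the \v Cech complex. A sequence $\ux=x_1,\dots,x_d$ in a ring $A$ is \emph{Koszul-regular} if its higher Koszul homology vanishes and $(\ux)\neq A$. Equivalently, $R\Gamma_{(\ux)}(A)$ is nonzero and concentrated in degree $d$. So the condition depends only on $d$ and $\sqrt{(\ux)}$. It is preserved by filtered colimits and by $(\ux)$-adic completion.

We write $\cd U$ for the largest degree in which a quasi-coherent sheaf on $U$ has cohomology. For $U$ quasi-affine it suffices to test $\cO_U$. Affineness descends along integral surjections \cite[05YU]{sp}, so the affineness of a locally closed subset does not depend on its scheme structure.

\section{Connectedness via big Cohen--Macaulay algebras}\label{sec:conn}

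In this section $S$ is a complete regular local ring, $B$ is a finite $S$-algebra which is a normal domain, and $c=\dim S-\dim B$. We will use the following result with $c=0$ and $c=1$.

\begin{theorem}[Connectedness]\label{thm:conn}
Let $T$ be an $S$-algebra and $J\subset T$ a finitely generated ideal with $H^i_J(T)=0$ for $i\le c+1$. Put $F=\Spec(B\otimes_ST)$ and $F^\circ=F\setminus V(J)$. Suppose that $F=E_1\cup E_2$, where each $E_i$ is a finite union of irreducible closed sets meeting $F^\circ$, and that $E_1\cap E_2\cap F^\circ=\emptyset$. Then:
\begin{enumerate}
\item[(i)] $E_1\cap E_2=\emptyset$.
\item[(ii)] If the preimage of a prime divisor $Z\subset\Spec B$ misses $E_1\cap F^\circ$, then it misses $E_1$.
\end{enumerate}
\end{theorem}

We need two lemmas. The first belongs to Hochster's theory of solid algebras \cite{solid}.

\begin{lemma}\label{lem:solid}
Let $(A,\fm)$ be a complete Noetherian local domain of dimension $d$, and let $P$ be an $A$-algebra with $H^d_\fm(P)\ne0$. Then $M\otimes_AP\neq0$ for every $A$-module $M\ne0$. Consequently $\Spec P\to\Spec A$ is surjective, and $\cd U\le\cd(U\times_AP)$ for every open $U\subset\Spec A$.
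\end{lemma}

\begin{proof}
By \cite[Corollary 2.4]{solid}, the hypothesis means that $\Hom_A(P,A)\neq0$. The symbolic powers of a prime $\fp$ have zero intersection, and their successive quotients are finite torsion-free $A/\fp$-modules. Hence $\Hom_A(P,A/\fp)\neq0$. Precomposing with a multiplication, we find an $A$-linear map $\lambda\colon P\to A/\fp$ with $\lambda(1)\neq0$.

Choose $\fp$ maximal among the ideals with $N=M/\fp M\neq0$. Every element outside $\fp$ acts surjectively on $N$. Thus $\fp$ is prime, and the composite $N\to N\otimes_AP\to N$ given by $\lambda$ is surjective. So $M\otimes_AP\neq0$.

For the consequences, take $M$ to be a residue field, or $M=H^r(U,\cO_U)$ with $r=\cd U$. In the second case $M\otimes_AP=H^r(U\times_AP,\cO)$, by right exactness.
\end{proof}

A \emph{big Cohen--Macaulay algebra} over $B$ is an algebra $B'$ with $\fm_BB'\neq B'$ on which every system of parameters is a regular sequence. Every complete Noetherian local domain has one, by Hochster--Huneke \cite{HH95} and Andr\'e \cite{andre}.

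\begin{lemma}\label{lem:bigCM}
Let $B'$ be a big Cohen--Macaulay algebra over $B$.
\begin{enumerate}
\item[(i)] $B'$ has flat dimension at most $c$ over $S$.
\item[(ii)] Every base change of $\Spec B'\to\Spec B$ is surjective and satisfies going-down.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Let $i$ be the flat dimension, which is finite. There is a prime $\fp$, of height $h$ say, with $\Tor^S_i(S/\fp,B')\ne0$. As $\Tor_i^S(-,B')$ is left exact, $\Tor_i^S(k(\fp),B')\neq0$. This module is the $i$-th Koszul homology of $B'_\fp$ on $h$ generators of $\fp S_\fp$. The ideal $\fp B$ has height at least $h-c$, so it contains a $B'$-regular sequence of length at least $h-c$. Hence $i\le c$.

(ii): Surjectivity follows from Lemma~\ref{lem:solid}. Going-down passes to filtered colimits and to base change along surjections. So it suffices to prove it for $B[t]\to B'[t]$, where $t$ is a finite set of variables. Choose a complete regular local subring $A\subset B$ over which $B$ is finite. By (i), $B'$ is flat over $A$.

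Let $A_1\to B_1\to B_1'$ be the local rings of $A[t]\to B[t]\to B'[t]$ at a prime of $B'[t]$ and its contractions. The rings $A_1$ and $B_1$ have the same dimension $h$, and $\fm_{A_1}B_1$ is primary to $\fm_{B_1}$. As $B_1'$ is faithfully flat over $A_1$, we get $H^h_{\fm_{B_1}}(B'_1)\neq0$. The completion $\widehat{B}_1$ is a domain, since $B_1$ is excellent and normal. Lemma~\ref{lem:solid}, applied to the $\widehat B_1$-algebra $\widehat B_1\otimes_{B_1}B_1'$, shows that $\Spec B_1'\to\Spec B_1$ is surjective. This is going-down.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
(i): Consider the derived ring $N=B'\otimesl_ST$, with $B'$ as above. By Lemma~\ref{lem:bigCM}(i), the complex $R\Gamma_J(N)=B'\otimesl_SR\Gamma_J(T)$ lies in degrees $\ge2$. So $H^0(N)=B'\otimes_ST$ is also $H^0$ of the structure sheaf of $\Spec N\setminus V(J)$. It therefore contains an idempotent $\varepsilon$ equal to $1$ over $E_1\cap F^\circ$ and to $0$ over $E_2\cap F^\circ$.

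A point $z\in E_1\cap E_2$ would have a generization in each $E_i\cap F^\circ$. By Lemma~\ref{lem:bigCM}(ii), we could lift $z$ to a point of $\Spec(B'\otimes_ST)$ with one generization where $\varepsilon=1$ and another where $\varepsilon=0$. This is impossible.

(ii): Let $B''$ be a big Cohen--Macaulay algebra over the normalization of $Z$, and put $N'=B''\otimesl_ST$. The flat dimension of $B''$ over $S$ is at most $c+1$, so $R\Gamma_J(N')$ lies in degrees $\ge1$. By (i), $E_1$ is open and closed, so it cuts out a direct factor $N_1$ of $N'$. By hypothesis $N_1$ is supported on $V(J)$. Thus $N_1=R\Gamma_J(N_1)$ lies both in degrees $\le0$ and in degrees $\ge1$, and it vanishes. Since $\Spec B''\to Z$ is surjective, no point of $E_1$ lies over $Z$.
\end{proof}

\section{The regular case}\label{sec:regular}

We now prove Theorem~\ref{thm:regular} and apply it to finite covers of regular schemes. The first step is to express local degrees through inertia groups.

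\begin{construction}\label{con:galois}
Let $R$ be a Noetherian normal domain, and let $X$ be an integral normal affine $R$-scheme of finite type. Assume that $X$ dominates $\Spec R$ and that $K(X)/K(R)$ is finite; otherwise every $V_n$ is empty. Let $K_s$ be the separable closure of $K(R)$ in $K(X)$, and put $q=[K(X):K_s]$. Choose a finite Galois extension $L/K(R)$ containing $K_s$. Put $G=\Gal(L/K(R))$ and $H=\Gal(L/K_s)$, and let $B$ be the normalization of $R$ in $L$. It is finite over $R$. The inertia group of a prime $z$ of $B$ is
\[I_z=\{\gamma\in G:\gamma(b)-b\in z\text{ for all }b\in B\}.\]
Let $u_1,\dots,u_s\in K_s$ be the $q$-th powers of generators of the $R$-algebra $\cO(X)$. Let $D\subset\Spec B$ be the union of their polar divisors. It is $H$-stable.
\end{construction}

\begin{lemma}\label{lem:degree}
The quasi-finite locus of $X$ maps by a universal homeomorphism onto the open image of $\Spec B\setminus D$ in $\Spec B^H$. This map is an isomorphism if $q=1$. If $x$ corresponds to the image of $z$, then the local degree at $x$ is $q\,|I_zH/H|$. In particular each $V_n$ is open.
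\end{lemma}

\begin{proof}
Let $\bar R\subset\cO(X)$ be the integral closure of $R$ in $K(X)$. By Zariski's main theorem, the quasi-finite locus is the open subscheme of $\Spec\bar R$ on which the generators of $\cO(X)$ are regular. By normality we may test this on their $q$-th powers. The map $\Spec\bar R\to\Spec B^H$ is a universal homeomorphism, so it commutes with strict henselization and contributes the factor $q$. The fraction field of $B_z^{sh}$ is Galois over those of the strict henselizations of $R$ and $B^H$, with groups $I_z$ and $I_z\cap H$. This gives the formula. Openness follows because each set $\{z:\gamma\in I_z\}$ is closed.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $A$ be a regular domain and $C\supset A$ a normal domain finite over $A$. Then the \'etale locus $V\subset\Spec C$ is affine.
\end{proposition}

\begin{proof}
We may assume that $K(C)/K(A)$ is separable, and write $C=B^H$ as in Construction~\ref{con:galois}. The preimage of $V$ in $\Spec B$ is $U=\{z:I_z\subset H\}$.

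Suppose first that $A$ is complete local. Put $T=\Gamma(U,\cO_U)$, and let $J\subset T$ be generated by the ideal of $\Spec B\setminus U$. Then $T$ is a domain, $\Spec T\setminus V(J)=U$, and $H^0_J(T)=H^1_J(T)=0$. The group $G$ is transitive on the geometric fibres of $\Spec B\to\Spec A$. So $\Spec(B\otimes_AT)$ is the union of the graphs $F_\gamma\cong\Spec T$ of the maps $B\xrightarrow{\gamma}B\to T$. Over a point of $\Spec T$ with image $z\in\Spec B$, the graphs $F_\gamma$ and $F_\delta$ meet exactly when $\gamma\delta^{-1}\in I_z$. Hence $\bigcup_{\gamma\in H}F_\gamma$ and $\bigcup_{\gamma\notin H}F_\gamma$ meet exactly over $V(J)$. Theorem~\ref{thm:conn}(i) gives $V(J)=\emptyset$, so $U$ and $V$ are affine.

In general, the vanishing of $H^{>0}(V,\cO_V)$ can be checked over each completed local ring $\widehat A$ of $A$. The algebra $C_1=C\otimes_A\widehat A$ is generically \'etale over $\widehat A$. It is reflexive as an $\widehat A$-module, because $C$ is reflexive over $A$. Let $C_2$ be its normalization. The \'etale locus of $C_2$ is regular, and it is affine by the complete case. The \'etale locus of $C_1$ is obtained from it by removing the zero set of the conductor $\Hom_{C_1}(C_2,C_1)$. Like $C_1$, the conductor is the intersection of its localizations at the height one primes of $\widehat A$. So its zero set in $\Spec C_2$ is a divisor. The complement of a divisor in a regular affine scheme is affine.
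\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
We may assume that we are in the setting of Construction~\ref{con:galois}, with $Y=\Spec R$. Let $\Sigma\subset G$ satisfy $1\in\Sigma=\Sigma H$, and put $H_\Sigma=\{\gamma\in G:\gamma\Sigma=\Sigma\}$. Let $U_\Sigma$ be the set of $z\in\Spec B$ such that $I_z\subset H_\Sigma$ and all $\sigma(u_i)$ with $\sigma\in\Sigma$ are regular at $z$. This is the preimage of the complement of a divisor in the \'etale locus of $B^{H_\Sigma}$. By Proposition~\ref{prop:finite} it is affine.

If $z\notin D$, then $z\in U_{I_zH}$. Conversely, if $z\in U_\Sigma$, then $z\notin D$ and $I_zH\subset\Sigma$. Therefore
\[Z=\{z\notin D:q\,|I_zH/H|=n\}\]
is the disjoint union of its open subsets $Z\cap U_\Sigma$ with $q\,|\Sigma/H|=n$, and each of these is closed in $U_\Sigma$. So $Z$ is affine. Its image in $\Spec B^H$ is then affine, and so is $V_n\setminus V_{n-1}$ by Lemma~\ref{lem:degree}.
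\end{proof}

Affine stratifications bound cohomological dimension, as in Roth--Vakil \cite{RV}. We include the argument because we need it for non-Noetherian schemes.

\begin{lemma}\label{lem:strata}
Let $U$ be a separated scheme with quasi-compact opens $\emptyset=U_{-1}\subset U_0\subset\dots\subset U_r=U$. If every $U_i\setminus U_{i-1}$ is affine, then $\cd U\le r$.
\end{lemma}

\begin{proof}
The case $r=0$ is clear. The inclusion $j\colon U_0\to U$ is affine, so $j_*j^*\cF$ has no higher cohomology. The kernel and cokernel of $\cF\to j_*j^*\cF$ are filtered unions of quasi-coherent sheaves on closed subschemes supported in $U\setminus U_0$. By induction they have no cohomology in degrees $\ge r$. The long exact sequences give the result.
\end{proof}

\begin{corollary}\label{cor:cover}
Let $R$ be a normal domain which is finite of degree $e$ over a regular subring $A$. For every normal affine $R$-scheme $X$ of finite type, $\cd V_n\le n+e-2$.
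\end{corollary}

\begin{proof}
Let $\alpha(x)$ be the local degree of $X$ over $R$ at $x$. Let $\beta(x)\le e$ be the local degree of $R$ over $A$ at the image of $x$. Both functions are upper semicontinuous, and $\alpha\beta$ is the local degree of $X$ over $A$. The set $\{\alpha=a,\ \beta=b\}$ is cut out of $\{\alpha\beta=ab\}$ by the closed conditions $\alpha\ge a$ and $\beta\ge b$. So it is affine by Theorem~\ref{thm:regular}. It is also open in $\{\alpha+\beta=a+b\}$. Now apply Lemma~\ref{lem:strata} to $U_i=V_n\cap\{\alpha+\beta\le i+2\}$.
\end{proof}

\section{Tilting for arbitrary valuations}\label{sec:tilt}

Fix a prime $p$. A \emph{CM pair} $(Q,\ux)$ is a perfect $\mathbb F_p$-algebra $Q$ with a Koszul-regular sequence $\ux=x_1,\dots,x_d$, $d\ge1$, such that $Q$ is $(\ux)$-adically complete and separated. Maps of CM pairs preserve $\ux$. The completion of a perfect ring along a Koszul-regular sequence is a CM pair.

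An element $g=\sum[g_i]p^i\in W(Q)$ is \emph{primitive of degree $m$} if $g_0,\dots,g_{m-1}\in\sqrt{(\ux)}$ and $g_m$ is a unit. If $\xi$ is primitive of degree one, we call $P=W(Q)/\xi$ an \emph{untilt} of $Q$, and we write $a^\sharp$ for the image of $[a]$ in $P$. We use the following standard facts \cite[\S2.1]{CS}, \cite[Theorem 3.10]{BS}. The element $\xi$ is a nonzerodivisor, $P$ is perfectoid and hence reduced, and $a\mapsto((a^{1/p^k})^\sharp)_k$ is a multiplicative bijection $Q\to\lim_{b\mapsto b^p}P$.

\begin{definition}
A CM pair $(Q,\ux)$ is \emph{large} if $Q$ is a domain, its finitely generated ideals are $(\ux)$-adically closed, and every nonconstant monic polynomial over every untilt has a root.
\end{definition}

A \emph{real valuation} on a ring is a map $w$ to $[0,\infty]$ with $w(0)=\infty$, $w(1)=0$, $w(ab)=w(a)+w(b)$ and $w(a+b)\ge\min(w(a),w(b))$. Those with values in $\{0,\infty\}$ correspond to prime ideals. If $\pi$ is a nonzero nonunit of a valuation ring $O$, then $O$ has a real valuation with $w(\pi)=1$. It comes from the rank one valuation ring obtained by localizing $O/\bigcap_k\pi^kO$ at $\sqrt{\pi O}$.

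The key result of this section is the following.

\begin{theorem}[Tilting of valuations]\label{thm:tilt}
Let $(Q,\ux)$ be large and let $P$ be an untilt.
\begin{enumerate}
\item[(i)] The map $\sharp\colon Q\to P$ is surjective, and $P$ is a normal domain with algebraically closed fraction field.
\item[(ii)] The map $v\mapsto v\circ\sharp$ is a bijection from the real valuations of $P$ to those of $Q$. It induces a homeomorphism $\Spec P\to\Spec Q$ taking $D(a^\sharp)$ to $D(a)$.
\end{enumerate}
\end{theorem}

For general perfectoid rings, Dine and Ishizuka \cite{dine,DI} match certain closed primes with primes of the tilt. Largeness allows us to match all primes.

We begin with a relation that holds for elements $a,b$ of any perfect ring $Q$ and any power $q$ of $p$:
\begin{equation}\label{eq:teich}
[a+b]\in\big([a^{1/q}],[b^{1/q}]\big)^{q-1}\subset W(Q).
\end{equation}
Indeed, in the universal case $W(Q)$ is the $p$-completion of $\mathbb Z[a^{1/p^\infty},b^{1/p^\infty}]$. There $[a+b]=\lim_k(a^{1/p^k}+b^{1/p^k})^{p^k}$ is a convergent linear combination of monomials of degree one. Each such monomial is divisible by one of the $q$ elements $a^{i/q}b^{(q-1-i)/q}$, and grouping terms gives \eqref{eq:teich}.

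It follows that $\tau(\mathfrak P)=\{a:[a]\in\mathfrak P\}$ defines a continuous map $\tau\colon\Spec W(Q)\to\Spec Q$. In particular $[a]\in\sqrt{([\ux])}$ for $a\in\sqrt{(\ux)}$. So for $g$ primitive of positive degree,
\begin{equation}\label{eq:radical}
\sqrt{(g,[\ux])}=\sqrt{(p,[\ux])}.
\end{equation}
Taking $g=\xi$, we see that $\ux$ is Koszul-regular on $Q$ if and only if $\ux^\sharp$ is Koszul-regular on $W(Q)/\xi$. This equivalence needs no completeness, provided that $\xi$ is a nonzerodivisor.

\begin{proof}[Proof of Theorem~\ref{thm:tilt}]
(i): Every element of $P$ has a compatible system of $p$-power roots, so $\sharp$ is surjective. As $P$ is reduced, $a^\sharp=0$ forces $a=0$. Hence $P$ is a domain. Monic polynomials over $P$ split, which gives the rest.

(ii): If $v$ is a real valuation on $P$, then \eqref{eq:teich} gives $v((a+b)^\sharp)\ge(1-1/q)\min(v(a^\sharp),v(b^\sharp))$ for every $q>1$. So $v\circ\sharp$ is a real valuation, and it determines $v$ by (i). Conversely, given $w$ on $Q$, we wish to set $v(a^\sharp)=w(a)$. This is well defined, and is a valuation, once we show that
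\begin{equation}\label{eq:ineq}
a^\sharp=a_1^\sharp+a_2^\sharp\quad\Longrightarrow\quad w(a)\ge\min(w(a_1),w(a_2)).
\end{equation}

First suppose that $w(x_i)>0$ for all $i$. Let $O$ be the complete valuation ring of rank at most one defined by $w$. If $\xi_0$ vanishes in $O$, then $W(O)/\xi=O$ and \eqref{eq:ineq} is clear. Otherwise $W(O)/\xi$ is the valuation ring of a perfectoid field with tilt $K(O)$, and $\sharp$ preserves valuations \cite[\S3.5]{KL}. Again \eqref{eq:ineq} follows.

For general $w$ we adapt the Frobenius proof of the Brian\c con--Skoda theorem \cite{HH90}. Fix $a,a_1,a_2$ as in \eqref{eq:ineq}. Put $r=d+2$ and $\fb=(a_1,a_2)$. Fix $N\ge1$ and $m>r$, and put $\fa=\fb+(x_1^N,\dots,x_d^N)$. By the first case, \emph{every} real valuation $w'$ on $Q$ satisfies $w'(a)\ge\min_{b\in\fa}w'(b)$, since the right side is zero if some $w'(x_i)=0$.

Let $O$ be a valuation ring of $K(Q)$ containing $Q$, and write $\fa O=\pi O$. If $\pi$ is a nonunit, take a real valuation on $O$ with $w'(\pi)=1$. Then $w'(a^{m+1})>w'(\pi^m)$. So in all cases $a^{m+1}\in\fa^mO$. By the valuative criterion, $a^{m+1}$ is integral over $\fa^m$. Hence there is a $k$ with $a^{(m+1)(k+q)}\in\fa^{mq}$ for all $q$. As $\fa$ has $r$ generators, for a large power $q$ of $p$ we obtain
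\[a^{(m+2)q}\in\fa^{mq}\subset(\fa^{m-r})^{[q]},\]
where $[q]$ denotes the Frobenius power. Since $Q$ is perfect, $a^{m+2}\in\fa^{m-r}\subset\fb^{m-r}+(\ux)^N$. This holds for all $N$, and $\fb^{m-r}$ is closed, so $a^{m+2}\in\fb^{m-r}$. Applying $w$ and letting $m\to\infty$ proves \eqref{eq:ineq}.
\end{proof}

Next we show that large pairs exist. The construction combines Andr\'e's flatness lemma with a localization trick of Gabber \cite{gabber}. In characteristic $p$, big Cohen--Macaulay domains were constructed by Dietz \cite{dietz}.

\begin{proposition}\label{prop:large}
Every CM pair maps to a large one.
\end{proposition}

\begin{proof}
We describe two operations on a CM pair $(Q,\ux)$.

(a) Let $P=W(Q)/\xi$ be an untilt. By Andr\'e's lemma \cite[Theorem 7.14]{BS}, there is a $p$-completely faithfully flat map $P\to P'$, where $P'$ is perfectoid and nonconstant monic polynomials over $P'$ have roots. A power of $p$ kills $P/(\ux^\sharp)$ by \eqref{eq:radical}, so $\ux^\sharp$ remains Koszul-regular on $P'=W(P'^\flat)/\xi$. Thus $\ux$ is Koszul-regular on $P'^\flat$. Its completion is a CM pair over which every nonconstant monic polynomial with coefficients in $P$ acquires a root. By transfinite induction, with completed colimits at limit stages, we can achieve this for all untilts of $Q$ at once.

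(b) Let $\fp$ be a minimal prime of $Q$. The set $(Q\setminus\fp)\times\mathbb N_{>0}$ is directed by divisibility and the usual order. Form the perfect ring $Q^*=\colim_i\prod_{j\ge i}Q$ over this set. The sequence $\ux$ is Koszul-regular on $Q^*$. For each index $(a,N)$, choose a $p$-power root $s_{a,N}$ of $a$ with $s_{a,N}^N\notin(\ux)$. Such a root exists, for otherwise $a^N\in\bigcap_k(\ux)^k=0$. No power of $s=(s_{a,N})$ lies in $(\ux)Q^*$. Hence the completion $Q'$ of $Q^*[1/s]$ is a CM pair.

Each element of $\fp$ is killed by some $a\notin\fp$. As $Q$ is reduced, it is then killed by all $p$-power roots of multiples of $a$, and so by $s$. Thus $Q\to Q'$ factors through the domain $Q/\fp$. Now let $b$ lie in the closure of an ideal $(b_1,\dots,b_r)\subset Q$, and choose $c_{i,N}$ with $b-\sum_ic_{i,N}b_i\in(\ux)^N$. These define $c_i\in Q^*$ with $b-\sum c_ib_i\in\bigcap_k(\ux)^kQ^*$. So $b\in(b_1,\dots,b_r)Q'$.

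Build a chain indexed by the countable ordinals, applying (a) and then (b) at successor stages and taking completed colimits at limit stages. Any countable collection of elements and relations in the colimit of the chain is defined at some stage. Therefore the colimit is complete and separated, and each Witt vector over it comes from some stage. By (b) it is a domain whose finitely generated ideals are closed. By (a) it is large.
\end{proof}

The next result is an analogue of the factorization theorem of Fargues and Fontaine \cite[Chapter 2]{FF}, which concerns valuation rings.

\begin{proposition}\label{prop:factor}
Let $(Q,\ux)$ be a CM pair and $g\in W(Q)$ primitive of degree $m\ge1$. There is a map to a large pair over which $g$ is a product of $m$ primitive elements of degree one.
\end{proposition}

\begin{proof}
Complete $Q[t^{1/p^\infty}]$ along $(\ux,t)$, and map the result to a large pair $(Q_1,(\ux,t))$. Put $\xi=[t]+p$. In the untilt $W(Q_1)/\xi$ we have $t^\sharp=-p$, and $g=b^\sharp$ for some $b\in Q_1$. By \eqref{eq:radical} and Theorem~\ref{thm:tilt}(ii), the ideals $(b,\ux)$ and $(t,\ux)$ of $Q_1$ have the same radical. So $(b^{1/q},\ux)$ is Koszul-regular for each power $q$ of $p$. In particular $b\neq0$. As $Q_1$ is a domain, $\ux$ is Koszul-regular on each $Q_1/(b^{1/q})$, and hence on the perfect ring $Q_1/(b^{1/p^\infty})$.

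Let $Q_2$ be the $(\ux)$-adic completion of this ring. In the CM pair $(Q_2,\ux)$ we have $t\in\sqrt{(\ux)}$, so $\xi$ is primitive of degree one. Since $b$ vanishes in $Q_2$, we can write $g=\xi g'$ in $W(Q_2)$. Reduction to $W(Q_2/\sqrt{(\ux)})$ shows that $g'$ is primitive of degree $m-1$. Primitive elements of degree zero are units, so induction and Proposition~\ref{prop:large} finish the proof.
\end{proof}

Finally we compare sections over open sets. As in \cite[\S3]{zelich}, the control comes from normality and the existence of $p$-th roots.

\begin{lemma}\label{lem:sections}
Let $(Q,\ux)$ be large, let $P=W(Q)/\xi$ be an untilt, and let $h_1,\dots,h_r\in Q$ be nonzero, with $r\ge1$. Inside the respective fraction fields, put
\[C=\bigcap_jQ[1/h_j],\qquad C_P=\bigcap_jP[1/h_j^\sharp],\qquad T=\bigcap_jW(Q)[1/[h_j]].\]
Then $\sharp$ extends to a multiplicative surjection $C\to C_P$, and $T/\xi T=C_P$.
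\end{lemma}

\begin{proof}
By multiplicativity, the Teichm\"uller map extends to $C\to T$. Reduction modulo $\xi$ maps $T$ to $C_P$ with kernel $\bigcap_j\xi W(Q)[1/[h_j]]=\xi T$. It remains to show that $C\to C_P$ is onto.

Let $\varphi\in C_P$. Choose $N$ with $\varphi\,(h_j^N)^\sharp\in P$ for all $j$, and choose compatible roots $\varphi^{1/p^k}$ in $K(P)$. By normality, the elements $\varphi^{1/p^k}(h_j^{N/p^k})^\sharp$ lie in $P$. For fixed $j$ they define an element $b_j\in Q$, and $b_jh_l^N=b_lh_j^N$. So $b_j/h_j^N$ is independent of $j$. It lies in $C$ and maps to $\varphi$.
\end{proof}

\section{The general case}\label{sec:general}

This section proves the complete local form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:local}
Let $(R,\fm,k)$ be a complete normal Noetherian local domain with $k$ infinite, and put $e=e(R)$. For every normal affine $R$-scheme $X$ of finite type, $\cd V_n\le n+e-2$.
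\end{theorem}

Choose a system of parameters $\ux=x_1,\dots,x_d$ generating a reduction of $\fm$, so that $e(\ux;R)=e$. If $R$ contains a field, it is finite of degree $e$ over $k[[\ux]]$, and Corollary~\ref{cor:cover} applies. For the rest of the section, $R$ has mixed characteristic $(0,p)$. We may assume that $X$ is as in Construction~\ref{con:galois}, where now $q=1$.

Let $\Lambda\subset R$ be a Cohen ring and let $S=\Lambda[[x_1,\dots,x_d]]$ be the power series ring. The map $S\to R$ is finite, and its image is a hypersurface $R_0=S/(g)$. The constant term of $g$ is a unit times $p^m$, where $m=\operatorname{length}R_0/(\ux)=e(\ux;R_0)$. Since $R$ and $R_0$ have the same residue field,
\begin{equation}\label{eq:mult}
e=m\,[K(R):K(R_0)].
\end{equation}
In Construction~\ref{con:galois}, take $L$ to be Galois over $K(R_0)$, with group $\Gamma\supset G\supset H$.

\begin{construction}[The sheets]\label{con:sheets}
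Lift Frobenius to $\Lambda$, and extend the lift to $S$ by $x_i\mapsto x_i^p$. This gives a map $S\to W(k[[\ux]])$ with $x_i\mapsto[x_i]$. The completed perfection of $k[[\ux]]$ is a CM pair, over which $g$ is primitive of degree $m$. By Proposition~\ref{prop:factor} it maps to a large pair $(Q,\ux)$ over which
\[g=\xi_1\cdots\xi_m,\]
with each $\xi_i$ primitive of degree one. Put $P_i=W(Q)/\xi_i$.

The map $S\to W(Q)$ is flat. Indeed, each $Q/(\ux)^N$ is flat over $k[[\ux]]/(\ux)^N$ by Koszul-regularity. Passing to the limit \cite[0912]{sp}, $Q$ is flat over $k[[\ux]]=S/p$. The same argument with powers of $p$ gives the claim.

Each $P_i$ is an $R_0$-algebra with $H^d_{(\ux)}(P_i)\neq0$. In particular $R_0\to P_i$ is injective. By Theorem~\ref{thm:tilt}(i), it extends to a map $\sigma_i\colon B\to P_i$. Put
\[F=\Spec(B\otimes_SW(Q)),\qquad\Omega=\{1,\dots,m\}\times\Gamma.\]
For $a=(i,\gamma)\in\Omega$, the map $\sigma_i\gamma$ induces a surjection $B\otimes_SW(Q)\to P_i$ with finitely generated kernel. It defines a closed subscheme $F_a\cong\Spec P_i$ of $F$, which we call a \emph{sheet}. The group $\Gamma$ acts freely on $\Omega$ from the right, compatibly with its action on $F$. By \eqref{eq:mult}, the set $\Omega$ consists of exactly $e$ orbits of $G$.

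The sheets cover $F$. To see this, note that $F$ is flat over $B$, so each point has a generization over the generic point of $\Spec B$. Some $\xi_i$ vanishes at that generization. It then lies on a sheet, because $L\otimes_{R_0}P_i=\prod_{\gamma\in\Gamma}K(R_0)\otimes_{R_0}P_i$.
\end{construction}

By Theorem~\ref{thm:tilt}, the map $F\to\Spec W(Q)\xrightarrow{\tau}\Spec Q$ restricts to a homeomorphism on each sheet. For $y\in\Spec Q$, let $y_a$ be the point of $F_a$ over $y$. Write $a\sim_yb$ if $y_a=y_b$. This is a $\Gamma$-invariant equivalence relation on $\Omega$. For $\Sigma\subset\Omega$ put
\[U_\Sigma=\{y:\Sigma\text{ is a union of }{\sim_y}\text{-classes, and no }y_a\text{ with }a\in\Sigma\text{ lies over }D\}.\]
On $F_a$, lying in $F_b$ and lying over $D$ are both conditions defined by finitely many equations. So $U_\Sigma$ is a quasi-compact open. We regard it as an open subscheme of $\Spec P_1$.

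\begin{proposition}\label{prop:affine}
Each $U_\Sigma$ is affine.
\end{proposition}

\begin{proof}
We may assume that $U_\Sigma=D(h_1)\cup\dots\cup D(h_r)$ with $r\ge1$ and $h_j\in Q$ nonzero. Define $C$, $T$ and $C_i=C_{P_i}$ as in Lemma~\ref{lem:sections}, and put $J=(g,[h_1],\dots,[h_r])\subset T$. The module $T/gT$ has a finite filtration with quotients $T/\xi_iT=C_i$. By the definition of $C_i$ we have $H^0_J(C_i)=H^1_J(C_i)=0$. So for $l\le2$ the element $g\in J$ acts injectively on $H^l_J(T)$, which forces $H^l_J(T)=0$.

The space $\Spec(B\otimes_ST)$ is the union of the preimages $F_{a,T}$ of the sheets. For $a=(i,\gamma)$ we have $F_{a,T}=\Spec C_i$, which is irreducible and not contained in $V(J)$. The complement of $V(J)$ is the preimage of $U_\Sigma$. Thus Theorem~\ref{thm:conn} applies with $c=1$ to
\[E_1=\bigcup_{a\in\Sigma}F_{a,T},\qquad E_2=\bigcup_{a\notin\Sigma}F_{a,T}.\]
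It shows that $E_1$ misses both $E_2$ and the preimage of $D$.

Suppose that $U_\Sigma$ is not affine. Then the $h_j^\sharp$ generate a proper ideal of $C_1$, and so also of some valuation ring of $K(P_1)$ containing $C_1$. Hence $C_1$ has a real valuation $v_1$ with $\min_jv_1(h_j^\sharp)=1$, say $v_1(h_1^\sharp)=1$. By Theorem~\ref{thm:tilt}, its restriction to $P_1$ corresponds to a real valuation $w$ on $Q$, and then to real valuations $v_i$ on all the $P_i$. These extend uniquely to $Q[1/h_1]$ and $P_i[1/h_1^\sharp]$, with values in $(-\infty,\infty]$, and we still have $v_i\circ\sharp=w$.

As $v_1\ge0$ on $C_1$, we have $w\ge0$ on $C$. By Lemma~\ref{lem:sections}, $v_i\ge0$ on $C_i$ for every $i$. The prime $\{v_i>0\}$ of $C_i$ lies over the prime $y=\{w>0\}$ of $Q$. So each $y_a$ lifts to a point of $F_{a,T}$. But $y\notin U_\Sigma$, since $y$ contains every $h_j$. Hence for some $a\in\Sigma$, the point $y_a$ lies over $D$ or lies on a sheet $F_b$ with $b\notin\Sigma$. Its lift is a point of $E_1$ lying over $D$ or in $E_2$, a contradiction.
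\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $o=(1,1)\in\Omega$. For $y\in\Spec Q$, let $z(y)\in\Spec B$ be the image of $y_o$, and put $I(y)=I_{z(y)}$. For $\gamma\in G$, the relation $o\gamma\sim_yo$ says that $\sigma_1\gamma$ and $\sigma_1$ agree modulo the prime $y_o$ of $P_1$. This means that $\gamma\in I(y)$. If $a\sim_yo$, then $a\gamma\sim_yo\gamma$ for all $\gamma$. So the class $[o]_y$ of $o$ meets the orbit $aG$ exactly in $aI(y)$.

Put $\Sigma(y)=[o]_yH$ and $\alpha(y)=|I(y)H/H|$. Let $\beta(y)\le e$ be the number of $G$-orbits meeting $[o]_y$. We have shown:
\begin{equation}\label{eq:count}
\Sigma(y)\text{ meets }\beta(y)\text{ orbits of }G,\text{ each in exactly }\alpha(y)\,|H|\text{ elements}.
\end{equation}
By Lemma~\ref{lem:degree}, $V_n$ is an open subscheme of $\Spec B^H$, and its preimage in $\Spec P_1$ is
\[\cU=\{y:z(y)\notin D,\ \alpha(y)\le n\}.\]

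Let $y\in\cU$. Since $\sim_y$ and $D$ are $H$-invariant, $y\in U_{\Sigma(y)}$. If $y'\in U_{\Sigma(y)}$, then $z(y')\notin D$ and $\Sigma(y')\subset\Sigma(y)$. By \eqref{eq:count}, we get $\alpha(y')\le\alpha(y)$ and $\beta(y')\le\beta(y)$, and both are equalities only if $\Sigma(y')=\Sigma(y)$. It follows that
\[\cU_i=\{y\in\cU:\alpha(y)+\beta(y)\le i+2\}\]
is a finite union of sets $U_{\Sigma(y)}$, and hence a quasi-compact open. It also follows that $\cU_i\setminus\cU_{i-1}$ is the disjoint union of its open subsets $U_\Sigma\setminus\cU_{i-1}$, where $\Sigma$ runs over the values of $\Sigma(y)$ on $\cU_i\setminus\cU_{i-1}$. These subsets are affine by Proposition~\ref{prop:affine}.

Since $\cU_{-1}=\emptyset$ and $\cU_{n+e-2}=\cU$, Lemma~\ref{lem:strata} gives $\cd\cU\le n+e-2$. Finally, $B^H$ is a complete local domain of dimension $d$, and $H^d_{(\ux)}(P_1)\neq0$. Lemma~\ref{lem:solid} gives $\cd V_n\le\cd\cU$.
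\end{proof}

\section{Cohomological dimension of the maximal \'etale locus}

It remains to globalize, and to show that the bound cannot be lowered.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $X$ is affine and that $Y$ is local with closed point $f(x)$. It suffices to show that
\begin{equation}\label{eq:final}
\cd V_n\le n+e-2.
\end{equation}
Let $R$ be the completion of $\cO(Y)[t]$ at the generic point of its closed fibre. It has multiplicity $e$ and infinite residue field. By excellence, $\Spec R\to Y$ is regular and faithfully flat, so $R$ and $X_R$ are normal.

The formation of $V_n$ commutes with this base change. Indeed, the quasi-finite locus does. At a quasi-finite point, the finite map of strict henselizations for $X_R$ is a flat base change of the one for $X$, so it has the same generic rank. Now \eqref{eq:final} follows from Theorem~\ref{thm:local} by flat base change.
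\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i): The preimage of $V_n$ in $\Spec\cO_{X,x}$ is the punctured spectrum. If $\dim\cO_{X,x}\ge1$, its structure sheaf has nonzero cohomology in degree $\dim\cO_{X,x}-1$.

(ii): Let $X$ be the normalization of $\Spec R$ in the cover. A point of $X\setminus V_1$ would be a generic point of that set, with local ring of dimension $\dim R$. This contradicts (i).

(iii): Let $X$ be the spectrum of the normalization of the $R$-algebra generated by the fractional ideal $(R:\sqrt J)$. By Lemma~\ref{lem:degree}, $V_1\cong\Spec R\setminus V(J)$. The proof of \eqref{eq:final} applies to any normal affine $X$ of finite type over the local base, so $\cd V_1\le e(R)-1$.
\end{proof}

\begin{example}[Sharpness]\label{ex:sharp}
Fix $n,e\ge1$, and work over any field or excellent discrete valuation ring. Let $Z$ be the scheme of $2\times e$ matrices of rank at most one. It is the cone over $\mathbb P^1\times\mathbb P^{e-1}$, so it is normal, with multiplicity $e$ at the origin of the closed fibre. Let $f_1\colon\bA^e\times\bA^1\to Z$ send $(y,u)$ to the matrix with rows $y$ and $uy$. It is an open immersion where $y\neq0$, and it contracts the locus $y=0$.

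Identify $\bA^n$ with the space of monic polynomials of degree $n$ in a variable $T$. Let $f_2\colon\bA^n\times\bA^1\to\bA^{n+1}$ send $(h,t)$ to $(T-t)\,h(T-t)$. This map is finite and flat. Its local degree is the multiplicity of $t$ as a root, which is at most $n$ exactly when $h\neq T^n$. So for $f=f_1\times f_2$,
\[V_n\cong(\bA^e\setminus0)\times(\bA^n\setminus0)\times\bA^2.\]
By the K\"unneth formula, $H^{n+e-2}(V_n,\cO)\neq0$. This module is graded, so its stalk at the origin of the closed fibre is nonzero.
\end{example}

\begin{remark}\label{rem:hyp}
In characteristic zero the bound for $V_1$ is attained over a hypersurface. Let $Y$ be the variety of singular $e\times e$ matrices, with $e\ge2$. Let $X$ be the space of pairs $(M,v)$, where $M$ is an $e\times(e-1)$ matrix and $v\in\bA^{e-1}$, and put $f(M,v)=(M\mid Mv)$. Then $V_1$ is the locus where $M$ has full rank. Its complement has codimension two, but $\cd V_1=e-1$ by \cite{BrS}.

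Normality of $Y$ cannot simply be dropped from Theorem~\ref{thm:main}. Identifying two rational points of $\bA^d$ gives a point of multiplicity two, and the \'etale locus of the normalization has cohomological dimension $d-1$.
\end{remark}

\end{document}
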